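\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{Isolated charged dust cannot rotate: Rigidity theorems for Weyl-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basso and Zanchin [arXiv:2308.12818] showed that a rigidly rotating charged dust obeys the Majumdar-Papapetrou relations if its potentials satisfy an additional nonlinear constraint, and if it is either bounded by equipotentials or has a constant charge-to-mass ratio. We prove that for isolated systems none of these hypotheses is needed, and that the conclusion is stronger. Every regular, asymptotically flat, stationary and axisymmetric Einstein-Maxwell spacetime with circularly moving dust and spacelike axial orbits is a static Majumdar-Papapetrou solution. The rotation law, the charge distribution, the shape and number of the bodies, and the field strength are arbitrary. In particular, neutral rotating dust stars do not exist in this class. The same rigidity holds in the Newton-Maxwell theory. If thin dust layers and nondegenerate black holes are admitted, then every system with rotating dust or a horizon has $M^2>Q^2$, with no local bound on the charge density, and it contains exactly one black hole unless a layer meets the axis. Finally, we show that an isolated rigidly rotating fluid with pressure that obeys the Islam ansatz is static. The proofs for dust extend to matter a differential inequality found in electrovacuum by Han, Khuri, Weinstein, and Xiong.
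\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equilibrium of charged dust: Overview and results}

Weyl-type systems are solutions of the Einstein-Maxwell equations whose gravitational and electric potentials are functionally related \cite{Weyl}. The simplest ones containing matter are due to Majumdar \cite{Majumdar} and Papapetrou \cite{Papa}. They consist of static dust whose charge and mass densities obey $\rho_e=\epsilon\rho_m$, with $\epsilon=\pm1$, and whose redshift factor is linear in the electric potential. Das \cite{Das}, De and Raychaudhuri \cite{DeRay}, and Bonnor \cite{Bonnor80a} gave conditions under which a static charged dust has to be of this kind. Lemos and Zanchin \cite{LZ} collected and extended these theorems.

With rotation there are many other local solutions. Those of Som and Raychaudhuri \cite{Som} and of Islam \cite{Islam77} have an arbitrary constant ratio $\rho_e/\rho_m$, and further families appear in Refs.~\cite{Islam78,Bonnor80b,Ray}. Basso and Zanchin \cite{BZ} carried the static theorems over to rotating axisymmetric fluids. Their central result on dust, Theorem 14 of Ref.~\cite{BZ}, has three hypotheses:
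\begin{itemize}
\item[(a)] the rotation is rigid;
\item[(b)] a certain nonlinear combination of the magnetic energy density and the gradients of the potentials vanishes;
\item[(c)] the dust is bounded by closed equipotentials, or $\rho_e/\rho_m$ is constant.
\end{itemize}
The conclusion is that $\rho_e=\epsilon\rho_m$ and that the corotating potentials are linearly related. Hypothesis (b) removes the rotational terms from the equation on which the static proof rests. The same work introduces the Islam ansatz for fluids with or without pressure, and proposes to look for rotating compact objects obeying these relations. A sequel \cite{BZ2} studies the quasiblack-hole limit of such systems.

To our knowledge, the existence of isolated rotating dust bodies has remained open even without charge. They do not exist in Newtonian gravity \cite{Bonnor77,SP}, but in general relativity gravitomagnetic forces might conceivably support them along the axis. Partial nonexistence results cover dust that fills all of space, spatially compact spacetimes, and rigidly rotating dust whose density is constant or vanishes at the boundary \cite{Caporali,Frauendiener,Zingg,Gurlebeck}; see also Ref.~\cite{Pfister}. Infinitely thin rotating disks, on the other hand, are known \cite{NM,Breithaupt}.

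Our main result, Theorem~\ref{teo:main}, classifies the isolated systems. It replaces (a), (b), and (c) by regularity, causality of the axial orbits, and asymptotic flatness. It yields both Majumdar-Papapetrou relations, and it shows in addition that the dust does not rotate. The result is global, whereas that of Ref.~\cite{BZ} concerns only the interior of the dust. The solutions of Refs.~\cite{Som,Islam77} show that some global hypothesis is necessary.

The method comes from the work of Han, Khuri, Weinstein, and Xiong on black hole uniqueness \cite{HKWX1,HKWX2}. In vacuum and electrovacuum they found a differential inequality for the Weyl conformal factor, and bounded this factor by the maximum principle. In Ref.~\cite{HKWX2} they then obtained rigidity by examining a critical point of the lapse on the axis. We use all three ideas and add the following ones. First, dust contributes to the inequality a term of the favorable sign, whatever its charge and angular velocity. Second, the rigidity step of Ref.~\cite{HKWX2} uses analyticity at the axis, which fails in matter, and we replace it by an explicit barrier that also gives a quantitative bound. Third, we settle the case of equality in the presence of sources. Our result on the Islam ansatz with pressure rests on a different argument.

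\subsection{Nomenclature and notation}

We follow the notation of Ref.~\cite{BZ} where possible and use geometric units. The cylindrical coordinates are $(r,\varphi,z)$, $|x|=\sqrt{r^2+z^2}$, and $H$ is the half-plane $r>0$. The indices $i,j$ run over $r,z$, and $\nabla$ is the flat gradient. We write
\begin{equation}
\Delta=\partial_r^2+\partial_z^2,\qquad \nabla^2=\Delta+\frac1r\partial_r,\qquad \nabla^2_-=\Delta-\frac1r\partial_r .
\end{equation}
A vector $(X_r,X_z)$ in $H$ is identified with the complex number $X=X_r+iX_z$. Thus $X^2$ is a complex square, $|X|$ is the length, and $X\cdot Y$ is the Euclidean product.

A function is called \emph{regular} if it is $C^1$ and its weak second derivatives are locally square integrable. Second-order equations then hold almost everywhere (a.e.), and the densities may jump at the surface of a body.

By the \emph{maximum principle} we mean the following consequence of Theorem 8.19 of Ref.~\cite{GT}. Let $v$ be locally Lipschitz on a connected open subset of Euclidean space, and let $\operatorname{div}(h\nabla v)+c\cdot\nabla v\ge0$ as a distribution, with $h$ continuous and positive and $c$ locally bounded. If $\limsup v\le0$ at the boundary and at infinity, then either $v\equiv0$ or $v<0$ everywhere.

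\subsection{Structure of the paper}

Section~\ref{sec:N} treats the Newton-Maxwell theory and contains two lemmas that serve for both theories. In Sec.~\ref{sec:E} we prove the main theorem, extend the analysis to thin layers and black holes, and then turn to the Islam ansatz. Section~\ref{sec:F} gives the final remarks. The relativistic field equations are derived in the Appendix.

\section{Isolated Newton-Maxwell charged dust}
\label{sec:N}

\subsection{The model and the basic equations}

Consider a stationary axisymmetric dust with angular velocity $\Omega(r,z)$. Its gravitational, electric, and magnetic potentials $U$, $\phi$, and $\psi$ obey \cite{Bonnor80b,BZ}
\begin{gather}
\nabla^2U=4\pi\rho_m,\qquad \nabla^2\phi=-4\pi\rho_e,\qquad \nabla_-^2\psi=4\pi r^2\rho_e\Omega, \label{eq:Nfield}\\
\rho_m\left(\nabla U-\Omega^2r\nabla r\right)+\rho_e\left(\nabla\phi+\Omega\nabla\psi\right)=0. \label{eq:Neuler}
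\end{gather}
The corresponding fields are $a=\nabla U$, $E=-\nabla\phi$, and $B=-i\nabla\psi/r$. We assume that $\rho_m\ge0$, and that $\rho_e=0$ wherever $\rho_m=0$.

We call the system \emph{isolated} if $U$, $\phi$, and the one-form $\psi\,d\varphi$ are regular on $\mathbb R^3$, and if at infinity $U,\phi,\psi\to0$ while $a,E,B=o(1/|x|)$. The fields produced by bounded sources of compact support have these properties.

For any regular function $v$, the relation $(\nabla v)^2=2\,\partial_rv\,\nabla v-|\nabla v|^2$ gives
\begin{align}
(\partial_r-i\partial_z)\big[r(\nabla v)^2\big]&=2r\,\nabla^2v\,\nabla v-|\nabla v|^2,\\
(\partial_r-i\partial_z)\big[r^{-1}(\nabla v)^2\big]&=2r^{-1}\nabla^2_-v\,\nabla v+r^{-2}|\nabla v|^2 .
\end{align}
Put $\Theta=r(a^2-E^2-B^2)$. These identities and Eqs.~\eqref{eq:Nfield} and \eqref{eq:Neuler} imply
\begin{equation}
(\partial_r-i\partial_z)\Theta=-|a|^2+|E|^2+|B|^2+8\pi\rho_m\Omega^2r^2. \label{eq:Theta}
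\end{equation}
The real part of the left-hand side is the planar divergence of $\Theta$, and the imaginary part is its curl. The right-hand side is real, so there is a function $\zeta$ with
\begin{equation}
\nabla\zeta=r\left(a^2-E^2-B^2\right), \label{eq:Ngrad}
\end{equation}
and $\Delta\zeta$ equals the right-hand side of Eq.~\eqref{eq:Theta}.

Since $\Theta$ vanishes on the axis, we may take $\zeta=0$ there. Integration of Eq.~\eqref{eq:Ngrad} along the arcs $|x|={\rm const}$ then shows that $\zeta\to0$ at infinity. Equation~\eqref{eq:Ngrad} also gives $|a|^2\le|\nabla\zeta|/r+|E|^2+|B|^2$, and therefore
\begin{equation}
\Delta\zeta+\frac{|\nabla\zeta|}{r}\ \ge\ 8\pi\rho_m\Omega^2r^2\ \ge\ 0. \label{eq:Nineq}
\end{equation}
This is a Newtonian counterpart, with matter, of the inequality of Refs.~\cite{HKWX1,HKWX2}. The charge density does not appear in it.

\subsection{Two auxiliary results}

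The first lemma shows that a nonzero solution of this inequality must be negative at least to second order in the distance from the axis.

\begin{lem}\label{lem:barrier}
Let $\zeta$ be locally Lipschitz in $H$, with $\Delta\zeta+|\nabla\zeta|/r\ge0$ as a distribution. Suppose that $\limsup\zeta\le0$ at every point of the line $r=0$ and at infinity. Then either $\zeta\equiv0$, or there is a constant $\delta>0$ such that
\begin{equation}
\zeta\le-\delta\,\frac{r^2}{s^4}\quad\text{for } s\ge\tfrac12,\qquad\text{where } s^2=(r-1)^2+z^2. \label{eq:barrier}
\end{equation}
\end{lem}

\begin{proof}
Write $|\nabla\zeta|/r=c\cdot\nabla\zeta$, with $c=\nabla\zeta/(r|\nabla\zeta|)$ where $\nabla\zeta\neq0$ and $c=0$ elsewhere. This vector is locally bounded in $H$, so the maximum principle gives $\zeta\equiv0$ or $\zeta<0$.

Assume the latter and let $\chi=r^2/s^4$. Differentiation gives
\begin{equation}
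\Delta\chi=\frac{2}{s^4}\left(1+\frac{8r}{s^2}\right),\qquad
\frac{|\nabla\chi|}{r}=\frac{2}{s^4}\left(1+\frac{4r}{s^2}\right)^{1/2},
\end{equation}
so that $\Delta\chi\ge|\nabla\chi|/r$. For any $\delta>0$, the function $v=\zeta+\delta\chi$ then satisfies
\begin{equation}
\Delta v+\frac{|\nabla v|}{r}\ge\Delta\zeta+\frac{|\nabla\zeta|}{r}+\delta\left(\Delta\chi-\frac{|\nabla\chi|}{r}\right)\ge0 .
\end{equation}
The circle $s=1/2$ is a compact subset of $H$, so $v\le0$ on it if $\delta$ is small. Moreover, $\chi\to0$ on the axis and at infinity. The maximum principle, applied as before in $H\cap\{s>1/2\}$, gives $v\le0$.
\end{proof}

The second lemma will prevent the sign $\epsilon$ from changing between different regions.

\begin{lem}\label{lem:sign}
Let $X$ and $Y$ be regular functions on $\mathbb R^3$ that tend to zero at infinity. Let $\mathcal Lv=\operatorname{div}(h\nabla v)$, with $h$ positive and $C^1$. Suppose that $\mathcal LX\ge0$, and that at each point $\nabla Y$ equals $\nabla X$ or $-\nabla X$. Then $Y\equiv X$ or $Y\equiv-X$.
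\end{lem}

\begin{proof}
Put $V_\pm=X\pm Y$. At each point at least one of the gradients $\nabla V_\pm$ vanishes. The weak derivatives of a Sobolev function vanish a.e. on its zero set (Lemma 7.7 of Ref.~\cite{GT}). Hence, a.e. on the set $\{\nabla V_\pm=0\}$, we have $\mathcal LV_\pm=0$ and $\mathcal LV_\mp=2\mathcal LX\ge0$. It follows that $\mathcal LV_+\ge0$ and $\mathcal LV_-\ge0$ a.e. in $\mathbb R^3$.

Suppose that $V_-\not\equiv0$. Then $V_-<0$ everywhere, by the maximum principle. For $c>0$, the function $\theta=\max(-V_--c,0)$ is Lipschitz and has compact support. Since $\nabla V_-\cdot\nabla V_+=0$,
\begin{equation}
\int\theta\,\mathcal LV_+\,d^3x=-\int h\,\nabla\theta\cdot\nabla V_+\,d^3x=0 .
\end{equation}
Thus $\mathcal LV_+=0$ a.e. on $\{V_-<-c\}$. Letting $c\to0$ gives $\mathcal LV_+=0$ on $\mathbb R^3$. The maximum principle for $V_+$ and $-V_+$ now yields $V_+\equiv0$.
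\end{proof}

\subsection{Rigidity of charged dust in the Newton-Maxwell theory}

We can now classify the isolated Newtonian systems.

\begin{teo}[\textit{version of Bonnor 1980 and Basso-Zanchin 2023 for isolated dust with arbitrary rotation}]\label{teo:N}
In the Newton-Maxwell theory, every isolated, stationary, axisymmetric dust in circular motion has $\Omega=0$ a.e. in the dust, and $\psi\equiv0$. Moreover, there is a constant $\epsilon=\pm1$ such that $U=-\epsilon\phi$ and $\rho_e=\epsilon\rho_m$ throughout space.
\end{teo}

\begin{proof}
The radial components of $a$, $E$, and $B$ vanish on the axis. The real part of Eq.~\eqref{eq:Ngrad}, with $\zeta(0,z)=0$, therefore gives
\begin{equation}
\lim_{r\to0}\frac{\zeta(r,z)}{r^2}=-\frac12\left(a_z^2-E_z^2-B_z^2\right)\Big|_{r=0}. \label{eq:axis}
\end{equation}
If $\zeta\not\equiv0$, Lemma~\ref{lem:barrier} makes this limit negative for every $z$. Then $a_z=\partial_zU$ never vanishes on the axis. This is impossible, because $U(0,z)\to0$ as $z\to\pm\infty$. Hence $\zeta\equiv0$.

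Inequality \eqref{eq:Nineq} now gives $\rho_m\Omega^2=0$ a.e. There is thus no current, so $\nabla_-^2\psi=0$. Since $\psi$ vanishes on the axis and at infinity, $\psi\equiv0$. Equation~\eqref{eq:Ngrad} reduces to $a^2=E^2$, which means that $\nabla\phi=\pm\nabla U$ at each point. Lemma~\ref{lem:sign} with $h=1$ gives $U=-\epsilon\phi$, and Eq.~\eqref{eq:Nfield} gives $\rho_e=\epsilon\rho_m$.
\end{proof}

Theorem 4 of Ref.~\cite{BZ} reaches $\rho_e=\epsilon\rho_m$ under the Newtonian forms of (a), (b), and (c). For isolated systems all three can be dropped.

\section{Isolated Einstein-Maxwell charged fluids}
\label{sec:E}

\subsection{The model and the basic equations}

We take the metric, the gauge potential, and the fluid velocity in the form used in Ref.~\cite{BZ},
\begin{gather}
ds^2=-f\,dt^2+2k\,dt\,d\varphi+l\,d\varphi^2+e^{\mu}\left(dr^2+dz^2\right), \label{eq:metric}\\
A=\phi\,dt+\psi\,d\varphi,\qquad u=\mathcal F^{-1}\left(\partial_t+\Omega\,\partial_\varphi\right).
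\end{gather}
All functions depend on $r$ and $z$ only, and $\mathcal F^2=f-2k\Omega-l\Omega^2$ is positive in the fluid. The Faraday tensor is $F_{\alpha\beta}=\partial_\beta A_\alpha-\partial_\alpha A_\beta$, and the current is $J^\alpha=\rho_eu^\alpha$. The field equations are $F^{\alpha\beta}{}_{;\beta}=4\pi J^\alpha$ and
\begin{equation}
G_{\alpha\beta}=8\pi\left[(\rho_m+p)u_\alpha u_\beta+p\,g_{\alpha\beta}\right]+2F_{\alpha\gamma}F_\beta{}^{\gamma}-\tfrac12g_{\alpha\beta}F_{\gamma\sigma}F^{\gamma\sigma}. \label{eq:Einstein}
\end{equation}

Let $D=\sqrt{fl+k^2}$. We call the system \emph{isolated} if the following conditions hold.
\begin{itemize}
\item[(H1)] $(r,\varphi,z)$ are cylindrical coordinates on $\mathbb R^3$, and the components of the Lorentzian metric and of $A$ in the associated Cartesian coordinates are regular.
\item[(H2)] The hypersurfaces of constant $t$ are spacelike. Off the axis this says that $l>0$, so that the axial orbits are not closed causal curves.
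\item[(H3)] As $|x|\to\infty$, one has $l/r^2\to1$, $D/r\to1$, and $\mu,\ k/l,\ \phi,\ \psi\to0$.
\item[(H4)] $\rho_m\ge0$, and $\rho_e=0$ wherever $\rho_m=0$.
\end{itemize}
No rate of decay is required. The matter may have any number of components and may extend to infinity, and ergoregions are allowed.

Define the lapse $W$, the dragging angular velocity $\omega$, and the conformal factor $\zeta$ by
\begin{equation}
W=e^{\nu}=\frac{D}{\sqrt l},\qquad \omega=-\frac kl,\qquad \zeta=\nu+\frac\mu2,
\end{equation}
and introduce the vectors
\begin{equation}
a=\nabla\nu,\qquad w=\frac{r\nabla\omega}{2W^2},\qquad E=-\frac{\nabla\phi+\omega\nabla\psi}{W},\qquad B=-\frac{iW}{r}\nabla\psi .
\end{equation}

By (H1) and (H2), the lapse and the shift vector are $C^1$ on $\mathbb R^3$. Hence $r\omega$ is $C^1$ up to the axis and vanishes there. It follows that $\omega$ is continuous and that $r\nabla\omega=\nabla(r\omega)-\omega\nabla r\to0$ on the axis. The fields $a$, $E$, and $B$ are continuous and axisymmetric. Therefore
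\begin{equation}
w=0,\qquad a_r=E_r=B_r=0,\qquad \psi=0\qquad\text{on the axis}. \label{eq:regaxis}
\end{equation}
The continuity of the spatial metric also gives $l/r^2\to e^\mu$ on the axis.

\subsection{Zero-pressure isolated charged fluids in the Einstein-Maxwell theory}

\subsubsection{Regular charged dust with arbitrary rotation}

For $p=0$ the Einstein equations give $\Delta D=0$, see Eq.~\eqref{eq:DeltaD}. For every $c>0$, the harmonic functions $\pm(D-r)-cr$ vanish on the axis and are nonpositive near infinity. They are thus nonpositive in $H$, and so $D=r$. Consequently $l=r^2/W^2$, and $\zeta$ tends to zero on the axis and at infinity.

As shown in the Appendix, the Einstein equations then imply
\begin{align}
\nabla^2\nu&=2|w|^2+|E|^2+|B|^2+4\pi e^\mu\rho_m+\tau, \label{eq:nu}\\
\nabla\zeta&=r\left(a^2-w^2-E^2-B^2\right), \label{eq:gradzeta}\\
\Delta\zeta&=-|a|^2+3|w|^2+|E|^2+|B|^2+\tau, \label{eq:lapzeta}
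\end{align}
where
\begin{equation}
\tau=8\pi e^\mu\rho_m\,\frac{l\,(\Omega-\omega)^2}{\mathcal F^2}\ \ge0
\end{equation}
measures the azimuthal stress of the dust. The dust has no stress in the $(r,z)$ plane, which is why it is absent from Eq.~\eqref{eq:gradzeta}. That equation gives $|a|^2\le|\nabla\zeta|/r+|w|^2+|E|^2+|B|^2$, so Eq.~\eqref{eq:lapzeta} yields
\begin{equation}
\Delta\zeta+\frac{|\nabla\zeta|}{r}\ \ge\ 2|w|^2+\tau\ \ge\ 0. \label{eq:ineq}
\end{equation}
Without matter, this is the inequality of Ref.~\cite{HKWX2}. It leads to our main result.

\begin{teo}[\textit{version of De-Raychaudhuri 1968 and Basso-Zanchin 2023 for isolated dust with arbitrary rotation}]\label{teo:main}
In the Einstein-Maxwell theory, every charged dust satisfying (H1)--(H4) is a static Majumdar-Papapetrou system. That is, $\Omega=0$ a.e. in the dust, $\psi\equiv0$, and there is a constant $\epsilon=\pm1$ such that, throughout the spacetime,
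\begin{gather}
ds^2=-W^2dt^2+W^{-2}\left(dr^2+dz^2+r^2d\varphi^2\right), \label{eq:MPmetric}\\
W=1-\epsilon\phi,\qquad \rho_e=\epsilon\rho_m,\qquad \nabla^2W^{-1}=-4\pi\rho_mW^{-3}. \label{eq:MP}
\end{gather}
\end{teo}

\begin{proof}
We first show that $\zeta\equiv0$. By Eqs.~\eqref{eq:regaxis} and \eqref{eq:gradzeta}, the limit \eqref{eq:axis} holds for the relativistic fields as well. If $\zeta\not\equiv0$, Lemma~\ref{lem:barrier} then gives
\begin{equation}
(\partial_z\nu)^2\ \ge\ E_z^2+B_z^2+\frac{2\delta}{(1+z^2)^2}\qquad\text{on the axis}, \label{eq:key}
\end{equation}
with $\delta>0$. But $\nu(0,z)$ is $C^1$ and tends to zero as $z\to\pm\infty$, so it has a critical point. This contradicts \eqref{eq:key}.

With $\zeta\equiv0$, inequality \eqref{eq:ineq} gives $w=0$ and $\tau=0$. The first equality makes $\omega$ constant, and so $\omega\equiv0$ by (H3). The second then gives $\Omega=0$ a.e. in the dust. Since $e^\mu=W^{-2}$, the metric is \eqref{eq:MPmetric}.

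By (H4) there is no azimuthal current. Let $\mathcal Lv=\operatorname{div}(W^{-2}\nabla v)$ on flat $\mathbb R^3$. The Maxwell equations \eqref{eq:blockM} reduce to
\begin{equation}
\partial_j\left(r^{-1}W^2\partial_j\psi\right)=0,\qquad \mathcal L\phi=-4\pi\rho_eW^{-3}. \label{eq:staticM}
\end{equation}
Since $\psi$ vanishes on the axis and at infinity, the maximum principle gives $\psi\equiv0$.

Equation~\eqref{eq:gradzeta} now reads $a^2=E^2$, so $\nabla\phi=\pm\nabla W$ at each point. In particular $|E|=|a|$, and Eq.~\eqref{eq:nu} becomes
\begin{equation}
\mathcal LW=W^{-1}\left(\nabla^2\nu-|a|^2\right)=4\pi\rho_mW^{-3}\ge0. \label{eq:staticW}
\end{equation}
Lemma~\ref{lem:sign}, with $X=W-1$ and $Y=\phi$, gives $W=1-\epsilon\phi$. Comparison of Eqs.~\eqref{eq:staticM} and \eqref{eq:staticW} gives $\rho_e=\epsilon\rho_m$. Finally, $\mathcal LW=-\nabla^2W^{-1}$, which proves the last relation in \eqref{eq:MP}.
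\end{proof}

The converse is classical \cite{Majumdar,Papa}. Given a bounded axisymmetric function $\sigma\ge0$ of compact support, put $W^{-1}=1+\int\sigma(x')|x-x'|^{-1}d^3x'$ and $\rho_m=\sigma W^3$. Equations~\eqref{eq:MPmetric} and \eqref{eq:MP} then define an isolated system. Since $\sigma$ is arbitrary, the fields need not be analytic at the axis.

Three consequences deserve mention. First, if $\rho_e\equiv0$ then $\rho_m=0$, so no neutral dust star satisfies (H1)--(H4), in either rigid or differential rotation. Second, the relation $\rho_e=\epsilon\rho_m$, which Ref.~\cite{BZ} finds to be compatible with rotation locally, is not compatible with it in an isolated body. Third, no rotating dust interior, including those of Refs.~\cite{Som,Islam77,Islam78,Bonnor80b,Ray}, can be completed by electrovacuum and further dust to a system obeying (H1)--(H4).

\subsubsection{Charged dust with thin layers and black holes}

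Rotating thin disks escape Theorem~\ref{teo:main} because $\nu$ is not differentiable at their center. Inequality \eqref{eq:key} nevertheless holds for them. To show this, we relax (H1) in two ways.

We admit finitely many \emph{thin layers} of dust. These are compact surfaces of revolution across which the metric and $A$ are only Lipschitz. There $\rho_m$ is a nonnegative measure, and the field equations hold as distributions. The equations of the Appendix are linear in the second derivatives, so they remain valid, with $\tau$ a nonnegative measure.

We also admit $n\ge0$ \emph{nondegenerate horizons}, disjoint from the layers. By this we mean that the hypersurface of constant $t$ has $n$ boundary spheres, up to which the spatial metric and $W$ are $C^1$, and on which $W=0$ and $dW\neq0$. As usual, the spheres are represented by disjoint closed segments of the line $r=0$, whose endpoints are the poles. The rest of this line is the axis.

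\begin{teo}[\textit{new; extension to dust of the nondegenerate case of Han-Khuri-Weinstein-Xiong 2026}]\label{teo:layers}
Consider an isolated charged dust, possibly with thin layers, and with $n$ nondegenerate horizons. Suppose that $n\ge1$, or that $\Omega\neq0$ on a set of positive mass. Then inequality \eqref{eq:key} holds, for some $\delta>0$, at every point of the axis outside the layers. Moreover:

(i) If no layer meets the axis, then $n=1$.

(ii) If the mass and the charge exist as the limits $M=\lim z^2\partial_z\nu$ and $Q=\lim z^2E_z$ for $z\to+\infty$ along the axis, then $M^2>Q^2$.
\end{teo}

\begin{proof}
The function $D=W\sqrt l$ is still harmonic and vanishes on the whole line $r=0$. Hence $D=r$, and \eqref{eq:ineq} holds as a distribution. As before, $\zeta\to0$ on the axis and at infinity.

To find the behavior of $\zeta$ at a horizon, let $\grad$, $\langle\,,\rangle$, and $\|\cdot\|$ refer to the spatial metric. Since $e^{-\mu}=\|\grad r\|^2$ and $r=W\sqrt l$,
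\begin{equation}
e^{-\zeta}=\Big\|\grad\sqrt l+\frac{\sqrt l}{W}\grad W\Big\|. \label{eq:hor}
\end{equation}
Thus $\zeta\to-\infty$ at the points of a horizon other than the poles. Near a pole, put $X=\grad\sqrt l$ and let $Y$ be the unit vector along $\grad W$. As the pole is approached, $\|X\|\to1$ and $X$ becomes orthogonal to the axis, while $Y$ becomes tangent to it. Equation~\eqref{eq:hor} then gives $e^{-2\zeta}\ge\|X\|^2-\langle X,Y\rangle^2\to1$. Therefore $\limsup\zeta\le0$ on the whole line $r=0$, and Lemma~\ref{lem:barrier} applies.

If $\zeta\equiv0$, there is no horizon, and \eqref{eq:ineq} gives $\omega\equiv0$ and $\tau=0$, so the dust does not rotate. This is excluded by hypothesis. Hence \eqref{eq:barrier} holds, and \eqref{eq:key} follows as in Theorem~\ref{teo:main}.

Suppose now that no layer meets the axis. If $n=0$, then $\nu(0,z)$ has a critical point, as before. If $n\ge2$, then $\nu\to-\infty$ at both ends of the axis segment between two consecutive horizons, and again there is a critical point. Both cases contradict \eqref{eq:key}, which proves (i). To prove (ii), multiply \eqref{eq:key} by $z^4$ and let $z\to+\infty$. The result is $M^2\ge Q^2+2\delta$.
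\end{proof}

By assertion (i), clouds, tori, and annular disks of dust cannot hold two nondegenerate black holes apart, however they are charged and however they rotate. Assertion (ii) may be compared with the inequality $M\ge|Q|$ of Gibbons and Hull \cite{GH}. Their result needs no symmetry, but it assumes that the charge density is dominated by the energy density. Here the dust may be locally overcharged by any amount.

\subsection{Nonzero-pressure charged fluids in the Einstein-Maxwell theory: Islam ansatz}

We now allow pressure and take $\Omega$ to be a single constant for the whole fluid. The corotating potentials, defined on all of $H$, are
\begin{equation}
F=f-2k\Omega-l\Omega^2,\qquad K=k+\Omega l,\qquad \Phi=\phi+\Omega\psi .
\end{equation}
In the fluid $F=\mathcal F^2>0$, and the equilibrium equation is
\begin{equation}
(\rho_m+p)\nabla\mathcal F+\rho_e\nabla\Phi+\mathcal F\nabla p=0. \label{eq:euler}
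\end{equation}
The Islam ansatz of Ref.~\cite{BZ} is
\begin{equation}
\nabla F=2\alpha\Phi\nabla\Phi,\qquad \nabla K=-2\alpha\Phi\nabla\psi, \label{eq:Islam}
\end{equation}
where $\alpha$ is a constant, which we take to be nonzero. Adding a constant to $\Phi$ in Eq.~\eqref{eq:Islam} would change nothing below.

Theorems 15 and 22 of Ref.~\cite{BZ} derive an equation of state from this ansatz, for arbitrary $\alpha$, by means of the field equations for $F$ and $\Phi$. Two more field equations are available. In terms of
\begin{equation}
P=\frac{K\nabla\Phi+F\nabla\psi}{D},\qquad S=\frac{K\nabla F-F\nabla K}{D},
\end{equation}
they read (see the Appendix)
\begin{equation}
\partial_jP_j=0,\qquad \partial_jS_j=4P\cdot\nabla\Phi, \label{eq:PS}
\end{equation}
both inside and outside the fluid. The comoving electric and magnetic energy densities are $\rho_{el}=e^{-\mu}|\nabla\Phi|^2/(8\pi F)$ and $\rho_{mg}=e^{-\mu}|P|^2/(8\pi F)$. Equations~\eqref{eq:PS} restrict the ansatz severely.

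\begin{teo}[\textit{new}]\label{teo:Islam}
(i) Suppose that a rigidly rotating charged fluid with regular potentials obeys the Islam ansatz in an open subset of $H$. Then either $\alpha=2$, or $\rho_{el}\,\rho_{mg}=0$ throughout that set.

(ii) Let a nonempty rigidly rotating charged fluid satisfy (H1)--(H4), with $\rho_m$ and $J^t$ locally bounded. Suppose that $p$ is continuous on $\mathbb R^3$, is $C^2$ where it is nonzero, and tends to zero at infinity. If the Islam ansatz holds wherever $p\neq0$, then the system is static, that is, $\Omega=0$, $k\equiv0$, and $\psi\equiv0$.
\end{teo}

\begin{proof}
The curl of the second relation in \eqref{eq:Islam} gives $d\Phi\wedge d\psi=0$. Hence $P$ is parallel to $\nabla\Phi$ wherever $\nabla\Phi\neq0$. The ansatz also gives $S=2\alpha\Phi P$, so Eqs.~\eqref{eq:PS} imply $(\alpha-2)P\cdot\nabla\Phi=0$. If $\alpha\neq2$, then $P=0$ wherever $\nabla\Phi\neq0$. This proves (i).

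For $p\equiv0$, assertion (ii) follows from Theorem~\ref{teo:main}. Let $p\not\equiv0$. We first find an open set on which $P=S=0$.

Extend all functions evenly in $r$ to a full meridian plane. The range of $p$ contains an interval, so by Sard's theorem it contains a nonzero regular value. The corresponding level set is compact. It therefore contains a simple closed curve $C$, which has a thin annular neighborhood foliated by closed level curves of $p$, with $\nabla p\neq0$.

By Eqs.~\eqref{eq:euler} and \eqref{eq:Islam}, $\nabla p$ is a locally bounded multiple of $\nabla\Phi$. Thus $\nabla\Phi\neq0$ in the annulus, and $\Phi$ labels the level curves. Since $d\Phi\wedge d\psi=0$, the potential $\psi$ is a function of $\Phi$ there, and by \eqref{eq:Islam} so are $F$ and $K$. Consequently
\begin{equation}
P=\frac{q(\Phi)}{D}\nabla\Phi,\qquad q=K+F\frac{d\psi}{d\Phi}.
\end{equation}

If $C$ does not meet the axis, we may take the annulus inside $H$. By \eqref{eq:PS}, the flux of $P$ through each level curve vanishes. The normal derivative of $\Phi$ has a fixed sign on the curve, so $q=0$. If $C$ meets the axis, then $\partial_rp=0$ and $\partial_zp\neq0$ at the intersection, so the nearby level curves meet the axis too. Since $K=\psi=0$ on the axis, $K$ and $\psi$ vanish on all these curves, and again $q=0$. In both cases $P=S=0$ on a connected open set $O\subset H$ in which $F>0$.

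It follows that $K=c_1F$ and $\psi+c_1\Phi=c_2$ in $O$, for some constants $c_1$ and $c_2$. Define, on all of $H$,
\begin{equation}
\tilde K=K-c_1F,\qquad \tilde\psi=\psi+c_1\Phi-c_2,\qquad y=\tilde K+i\tilde\psi .
\end{equation}
Equations~\eqref{eq:Ktilde} and \eqref{eq:psitilde} show that, on each compact subset of $H$, $|\Delta y|$ is bounded by a constant times $|y|+|\nabla y|$. A regular solution of such an inequality in a connected domain vanishes identically if it vanishes on an open subset \cite{Aronszajn,Hormander}. Hence $y\equiv0$ in $H$.

On the axis $K=\psi=0$ and $F=W^2>0$, so $c_1=c_2=0$. Thus $\psi\equiv0$ and $K=l(\Omega-\omega)\equiv0$. Since $\omega\to0$ at infinity, we conclude that $\Omega=0$ and $k\equiv0$.
\end{proof}

By assertion (i), the relations derived in Ref.~\cite{BZ} from the Islam ansatz describe a fluid with both a Lorentz force and a comoving magnetic field only for $\alpha=2$. By assertion (ii), no value of $\alpha$ produces an isolated rotating body.

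\section{Final remarks}
\label{sec:F}

We have shown that the static Majumdar-Papapetrou systems are the only regular isolated equilibria of axisymmetric charged dust in circular motion, in both the Newton-Maxwell and the Einstein-Maxwell theories. For these systems the Weyl relation, the equality $\rho_e=\epsilon\rho_m$, and the absence of rotation all follow from the field equations. Among the configurations considered here, rotation requires pressure, a thin layer crossing the axis, or a black hole. If the support comes from pressure and the rotation is rigid, the Islam ansatz cannot hold.

Several questions are left open. Our theorems do not exclude rotating stars with pressure that obey only the Weyl-Guilfoyle relation between $F$ and $\Phi$ \cite{BZ}. With pressure $D$ is not harmonic, and the derivation of \eqref{eq:ineq} does not apply. Theorem~\ref{teo:layers} does not decide whether a thick torus of dust can surround a single black hole. We have also not treated degenerate horizons or dust without axial symmetry.

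\appendix

\section{On the derivation of the field equations}

Choose a basis of the span of $\partial_t$ and $\partial_\varphi$, related to these vectors by a constant matrix of unit determinant. Let $\mathsf G$ and $\mathsf R$ be the $2\times2$ matrices of covariant components of the metric and of the Ricci tensor in this basis, so that $\det\mathsf G=-D^2$. Let $\mathsf A$ and $\mathsf J$ be the columns of covariant components of the potential and of the current. For the block metric \eqref{eq:metric}, the standard expressions for the Ricci tensor and the Maxwell equations are
\begin{align}
D^{-1}\partial_j\left(D\,\mathsf G^{-1}\partial_j\mathsf G\right)&=-2e^\mu\,\mathsf G^{-1}\mathsf R, \label{eq:blockR}\\
D^{-1}\partial_j\left(D\,\mathsf G^{-1}\partial_j\mathsf A\right)&=4\pi e^\mu\,\mathsf G^{-1}\mathsf J, \label{eq:blockM}\\
R_{ij}&=-\tfrac12\delta_{ij}\Delta\mu-\hat\nabla_i\hat\nabla_j\ln D-\tfrac14\operatorname{tr}\left(\mathsf G^{-1}\partial_i\mathsf G\,\mathsf G^{-1}\partial_j\mathsf G\right), \label{eq:Rij}
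\end{align}
where $\hat\nabla$ is the connection of $e^\mu\delta_{ij}$. Multiplying the first two by $\mathsf G$ gives
\begin{align}
D^{-1}\partial_j\left(D\,\partial_j\mathsf G\right)&=\partial_j\mathsf G\,\mathsf G^{-1}\partial_j\mathsf G-2e^\mu\mathsf R, \label{eq:lowR}\\
D^{-1}\partial_j\left(D\,\partial_j\mathsf A\right)&=\partial_j\mathsf G\,\mathsf G^{-1}\partial_j\mathsf A+4\pi e^\mu\mathsf J. \label{eq:lowM}
\end{align}
The trace of Eq.~\eqref{eq:blockR}, together with Eq.~\eqref{eq:Einstein}, is
\begin{equation}
\Delta D=16\pi p\,e^\mu D. \label{eq:DeltaD}
\end{equation}

\subsection{Derivation of Eqs.~\eqref{eq:nu}--\eqref{eq:lapzeta} for dust}

Take $D=r$ and the basis $(\partial_t,\partial_\varphi)$. The metric block is $-W^2dt^2+r^2W^{-2}(d\varphi-\omega\,dt)^2$. The electric and magnetic fields measured by the observer $W^{-1}(\partial_t+\omega\partial_\varphi)$ have orthonormal components $e^{-\mu/2}E$ and $e^{-\mu/2}B$.

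The $\varphi\varphi$ component of Eq.~\eqref{eq:lowR} is
\begin{equation}
\frac{e^\mu}{l}R_{\varphi\varphi}=-\frac12\left(\nabla^2\ln l+\frac{l}{W^2}|\nabla\omega|^2\right)=\nabla^2\nu-2|w|^2 .
\end{equation}
By Eq.~\eqref{eq:Einstein}, the left-hand side equals $|E|^2+|B|^2+4\pi e^\mu\rho_m+8\pi e^\mu\rho_mu_\varphi^2/l$. Since $u_\varphi=l(\Omega-\omega)/\mathcal F$, the last term is $\tau$, and we obtain Eq.~\eqref{eq:nu}.

Next put $n_i=\partial_ir$ and $\lambda=\mu/2=\zeta-\nu$. Then
\begin{align}
\tfrac14\operatorname{tr}\left(\mathsf G^{-1}\partial_i\mathsf G\,\mathsf G^{-1}\partial_j\mathsf G\right)&=a_ia_j+\left(\frac{n_i}{r}-a_i\right)\left(\frac{n_j}{r}-a_j\right)-2w_iw_j,\\
-\hat\nabla_i\hat\nabla_j\ln r&=\frac{n_in_j}{r^2}+\frac1r\left(n_i\partial_j\lambda+n_j\partial_i\lambda-\delta_{ij}\partial_r\lambda\right).
\end{align}
Inserting these into Eq.~\eqref{eq:Rij} and using Eq.~\eqref{eq:Einstein}, we find
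\begin{multline}
\left(\nabla^2\nu-\nabla^2\zeta\right)\delta_{ij}+\frac1r\left(n_i\partial_j\zeta+n_j\partial_i\zeta\right)-2a_ia_j+2w_iw_j\\
=\left(4\pi e^\mu\rho_m+|E|^2+|B|^2\right)\delta_{ij}-2E_iE_j-2B_iB_j .
\end{multline}
The trace-free part is Eq.~\eqref{eq:gradzeta}. The trace is $\Delta\zeta=\nabla^2\nu-|a|^2+|w|^2-4\pi e^\mu\rho_m$, which becomes Eq.~\eqref{eq:lapzeta} after use of Eq.~\eqref{eq:nu}.

\subsection{Derivation of the equations for rigidly rotating fluids}

Let $\xi=\partial_t+\Omega\partial_\varphi$. In the basis $(\xi,\partial_\varphi)$, labeled by $1$ and $2$,
\begin{equation}
\mathsf G=\begin{pmatrix}-F&K\\K&l\end{pmatrix},\qquad
\mathsf G^{-1}=\frac1{D^2}\begin{pmatrix}-l&K\\K&F\end{pmatrix},\qquad
\mathsf A=\begin{pmatrix}\Phi\\\psi\end{pmatrix}.
\end{equation}
The velocity and the current are parallel to $\xi$. The second row of Eq.~\eqref{eq:blockM} is therefore $\partial_jP_j=0$. For the same reason, only the electromagnetic field contributes to $R^2{}_1=2e^{-\mu}D^{-1}P\cdot\nabla\Phi$. Since $D(\mathsf G^{-1}\partial_j\mathsf G)^2{}_1=-S_j$, Eq.~\eqref{eq:blockR} gives $\partial_jS_j=4P\cdot\nabla\Phi$. This proves Eqs.~\eqref{eq:PS}.

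In the basis $(\xi,\partial_\varphi+c_1\xi)$, the entries $K$, $l$, and $\psi$ are replaced by $\tilde K$, $\tilde l=l+2c_1K-c_1^2F$, and $\tilde\psi+c_2$. The off-diagonal entry of Eq.~\eqref{eq:lowR} and the second row of Eq.~\eqref{eq:lowM} become
\begin{align}
\frac1D\partial_j\big(D\,\partial_j\tilde K\big)={}&\frac1{D^2}\Big[\big(\tilde l\,\nabla F+F\nabla\tilde l+\tilde K\nabla\tilde K\big)\cdot\nabla\tilde K-\tilde K\,\nabla F\cdot\nabla\tilde l\Big]-4\nabla\Phi\cdot\nabla\tilde\psi\nonumber\\
&+e^\mu\left[8\pi(\rho_m+3p)+F_{\alpha\beta}F^{\alpha\beta}\right]\tilde K, \label{eq:Ktilde}\\
\frac1D\partial_j\big(D\,\partial_j\tilde\psi\big)={}&\frac1{D^2}\Big[\big(\tilde K\nabla\tilde\psi-\tilde l\,\nabla\Phi\big)\cdot\nabla\tilde K+\big(\tilde K\nabla\Phi+F\nabla\tilde\psi\big)\cdot\nabla\tilde l\Big]+4\pi e^\mu J^t\tilde K. \label{eq:psitilde}
\end{align}
Every term on the right-hand sides is a locally bounded multiple of $\tilde K$, $\nabla\tilde K$, or $\nabla\tilde\psi$. No division by $F$ occurs, so these equations hold on all of $H$, including the region where $\xi$ is not timelike.

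\end{document}
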